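# Permuting and bracketing invariant tensors: a short proof of the constructive noncommutative Hilbert–Nagata theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domokos and Drensky showed how to obtain generators for the invariants of a Lie nilpotent relatively free algebra from commutative invariants, and deduced a degree bound. Their proof passes through the corresponding theorem for enveloping algebras, and so through the Poincaré–Birkhoff–Witt (PBW) theorem. We derive all three results from one observation: swapping or bracketing two adjacent factors of an invariant tensor gives an invariant tensor. The Lie nilpotent case then needs no enveloping algebra, PBW theorem or associated graded algebra.

## 1. The theorems, and what is new

The field $K$ has characteristic zero. Algebras are associative and unital unless they are called Lie algebras.

For a vector space $L$, write $t\mapsto\bar t$ for the natural map from the tensor algebra $T(L)$ onto the symmetric algebra $S(L)$. The symmetric group $\mathfrak S_d$ acts on $L^{\otimes d}$ on the left by permuting the factors, and this action commutes with $GL(L)$. Write $f\mapsto\hat f$ for the symmetrization $S(L)\to T(L)$:
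$$
\widehat{x_1\cdots x_d}=\frac1{d!}\sum_{\sigma\in\mathfrak S_d}\sigma(x_1\otimes\cdots\otimes x_d).
$$
It is $GL(L)$-equivariant, and $\bar{\hat f}=f$. We call the tensors $\hat f$ *symmetric*.

Let $\mathfrak R$ be a variety of algebras satisfying the identity $[x_1,\dots,x_{p+1}]=0$, where $p\ge1$ and commutators are left-normed. Let $V$ be a finite-dimensional vector space, $F=F(\mathfrak R,V)$ the relatively free algebra on a basis of $V$, and $\nu:T(V)\to F$ the natural graded surjection. Put
$$
V^{[i]}=\operatorname{span}\{[v_1,\dots,v_i]:v_j\in V\}\subseteq V^{\otimes i},
\qquad W=V^{[1]}\oplus\cdots\oplus V^{[p]},
$$
with $V^{[1]}=V$. This decomposition gives $S(W)$ an $\mathbb N_0^p$-grading. Let $\pi_F:T(W)\to F$ be the algebra homomorphism extending $\nu|_W$.

The following three theorems are due to Domokos and Drensky. The numbering is that of the arXiv version of [3].

**Theorem A** ([3, Theorem 3.1]). *Let $G$ be any group acting linearly on $V$. If multihomogeneous elements $f_\lambda$ generate $S(W)^G$, then the elements $\pi_F(\hat f_\lambda)$ generate $F^G$. If $f_\lambda$ has multidegree $(\alpha_1,\dots,\alpha_p)$, then $\pi_F(\hat f_\lambda)$ lies in the component of $F$ of degree $\sum_i i\alpha_i$.*

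For a graded algebra $A$, let $\beta(A)$ be the least $d$ such that $A$ is generated in degrees at most $d$, or $\infty$ if there is none. For a set $\tau$ of isomorphism classes of simple $G$-modules, let $\operatorname{add}(\tau)$ be the class of finite direct sums of members of $\tau$. Let $\tau^{\otimes p}$ be the set of classes of simple summands of tensor products of at most $p$ members of $\tau$. Put
$$
\beta_\tau=\sup\{\beta(S(V)^G):V\in\operatorname{add}(\tau)\}.
$$

**Theorem B** ([3, Theorem 1.6]). *Let $G$ be reductive and let $\tau$ be a finite set of isomorphism classes of simple rational $G$-modules. Then for every $V\in\operatorname{add}(\tau)$,*
$$
\beta\bigl(F(\mathfrak R,V)^G\bigr)\le p\,\beta_{\tau^{\otimes p}}.
$$

For a Lie algebra $L$, the *canonical bijection* $\omega:S(L)\to U(L)$ sends $f$ to the image of $\hat f$ in the enveloping algebra [1, 2.4.6].

**Theorem C** ([3, Theorem 1.1]). *Let $G$ be any group of automorphisms of a Lie algebra $L$. If homogeneous elements $f_\lambda$ generate $S(L)^G$, then the elements $\omega(f_\lambda)$ generate $U(L)^G$.*

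In [3], $L$ is finite-dimensional. We do not need this assumption.

### Previous work

Finite generation of $F^G$ for reductive $G$ was proved nonconstructively in [2]. Hristova [4] has given explicit degree bounds for the classical groups and the unitriangular group in their standard representations. For the general Theorems A–C, the simplest proof I know of is the one in [3].

That proof first identifies the invariants in the successive quotients of the canonical filtration of $U(L)$, using PBW. A leading-term induction then gives Theorem C. This is applied to a free nilpotent Lie algebra, and the result is transferred to $F$ by complete reducibility of rational $GL(V)$-modules.

### What is new

The contribution of this note is the proof. We run the induction on invariant tensors, before passing to any quotient. In a leading-term induction, one must show at each step that the leading term of the remainder comes from a commutative invariant. In the tensor algebra this task disappears, because the remainder is obtained by bracketing and is already an invariant tensor.

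- One statement, Proposition 2, gives generators for every group and every associative image of a Lie algebra. It also allows any homogeneous invariant lifts of the $f_\lambda$ in place of their symmetrizations.
- Theorems A and B no longer depend on Theorem C, on PBW, or on the representation theory of $GL(V)$. The only outside facts used for Theorem A are linearization of identities and Maschke's theorem for $\mathfrak S_d$.
- Theorem C follows at once from Proposition 2 and the bijectivity of $\omega$. That classical fact is also reproved in the Appendix from the same lemma, so no form of PBW has to be assumed.

The tools are old. Koryukin [5] used permutations of tensor factors to study $T(V)^G$. Relation (2) below is the usual straightening relation, which also underlies the Witt–Lazard proof of PBW (see [6, Appendix A]).

## 2. The lemma

Let $L$ be a vector space with a bilinear operation $[\ ,\ ]$; no identities are required of it. Let $m:T(L)\to A$ be an algebra homomorphism such that
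$$
m(x)m(y)-m(y)m(x)=m([x,y])\qquad(x,y\in L).\tag{1}
$$
For $1\le i<d$, let $s_i:L^{\otimes d}\to L^{\otimes d}$ swap the factors in positions $i$ and $i+1$. Let $b_i:L^{\otimes d}\to L^{\otimes(d-1)}$ replace these two factors by their bracket. By (1),
$$
m(t)-m(s_it)=m(b_it)\qquad(t\in L^{\otimes d}).\tag{2}
$$

**Lemma 1.** *Let $Y\subseteq X$ be graded subspaces of $T(L)$, with $X$ stable under all $s_i$ and $b_i$. If $X$ and $Y$ have the same image in $S(L)$, then $m(X)=m(Y)$.*

*Proof.* We show that $m(X_d)\subseteq m(Y)$ by induction on $d$, starting from $X_{-1}=0$. Let $t\in X_d$. By (2) and the induction hypothesis, the class of $m(t)$ in the vector space $A/m(Y)$ does not change when $t$ is replaced by $s_it$. The $s_i$ generate $\mathfrak S_d$, so the class does not change when $t$ is replaced by its average $\frac1{d!}\sum_\sigma\sigma t=\hat{\bar t}$. Hence it depends only on $\bar t$. But $\bar t=\bar y$ for some $y\in Y_d$, and the class of $m(y)$ is zero. ∎

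**Proposition 2.** *Let a group $G$ act linearly on $L$, preserving the bracket. Let $t_\lambda\in T(L)^G$ be homogeneous tensors whose images $\bar t_\lambda$ generate $S(L)^G$. Then the elements $m(t_\lambda)$ generate the algebra $m(T(L)^G)$.*

*Proof.* The maps $s_i$ and $b_i$ commute with $G$, so they preserve $X=T(L)^G$. Let $Y\subseteq X$ be the graded subalgebra generated by the $t_\lambda$. Then $S(L)^G=\overline Y\subseteq\overline X\subseteq S(L)^G$, and Lemma 1 applies. ∎

In particular, if homogeneous elements $f_\lambda$ generate $S(L)^G$, we may take $t_\lambda=\hat f_\lambda$.

## 3. Proofs of the theorems

**Proof of Theorem A.** In $T(V)$ we have $[V^{[i]},V^{[j]}]\subseteq V^{[i+j]}$, by induction on $j$ from the identity $[a,[b,v]]=[[a,b],v]-[[a,v],b]$. Define a bracket on $W$ by taking the commutator in $T(V)$ and discarding the terms of degree greater than $p$. The group $G$ preserves this bracket. The discarded terms are combinations of commutators of length greater than $p$, so they vanish in $F$. Hence $m=\pi_F$ satisfies (1).

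By Proposition 2, the elements $\pi_F(\hat f_\lambda)$ generate $\pi_F(T(W)^G)$. They lie in the stated degrees because $\pi_F$ maps $V^{[i]}$ into degree $i$. Since $V\subseteq W$,
$$
\nu(T(V)^G)\subseteq\pi_F(T(W)^G)\subseteq F^G.
$$
So it remains to lift each homogeneous invariant $\nu(t)\in F^G$, where $t\in V^{\otimes d}$, to $T(V)^G$.

Let $J$ be the set of $a\in K\mathfrak S_d$ such that $a(x_1\otimes\cdots\otimes x_d)$, read as a polynomial in noncommuting variables, is an identity of $\mathfrak R$. Permuting the variables preserves identities, so $J$ is a right ideal. By Maschke's theorem, $J=eK\mathfrak S_d$ for an idempotent $e$. By linearization, every homogeneous identity of degree $d$ is a linear combination of multilinear identities of degree $d$ with some variables identified. Therefore
$$
\ker\nu\cap V^{\otimes d}=JV^{\otimes d}=eV^{\otimes d}.
$$
For $g\in G$, the tensor $gt-t$ lies in this kernel, so $(1-e)(gt-t)=0$. Since $e$ commutes with $g$, the tensor $(1-e)t$ is invariant. Its image in $F$ is $\nu(t)$, as required. ∎

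(When $G$ is reductive and $V$ is rational, the last paragraph can be skipped: complete reducibility gives the lift directly.)

**Proof of Theorem B.** The $G$-module $W$ is a submodule of $\bigoplus_{i=1}^pV^{\otimes i}$, so $W\in\operatorname{add}(\tau^{\otimes p})$ by complete reducibility. Hence $S(W)^G$ is generated in degrees at most $\beta_{\tau^{\otimes p}}$. Replace the generators by their multihomogeneous components, which are again invariant. Theorem A then gives generators of $F^G$ in degrees
$$
\sum_i i\alpha_i\le p\sum_i\alpha_i\le p\,\beta_{\tau^{\otimes p}}.\qquad∎
$$

**Proof of Theorem C.** Let $m:T(L)\to U(L)$ be the natural map. Since $\omega$ is an equivariant bijection, every invariant of $U(L)$ equals $\omega(f)=m(\hat f)$ for some $f\in S(L)^G$. Thus $U(L)^G=m(T(L)^G)$, and Proposition 2 applies. ∎

## Appendix. The map $\omega$ is bijective

This textbook form of PBW is used only for Theorem C, and [3] quotes it from [1]. We include a proof because Lemma 1 makes it short, and we claim no novelty for its ideas. The action in Step 2 is an instance of the pre-Lie construction of Oudom and Guin [7]. Deducing PBW for a Lie algebra from PBW for one that maps onto it is also a known device; compare [8, Appendix B].

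*Step 1: $\omega$ is surjective.* Apply Lemma 1 to the natural map $T(L)\to U(L)$, with $X=T(L)$ and $Y$ the space of symmetric tensors.

*Step 2: $\omega$ is injective for the Lie algebra $M=zL[z]$.* Here $[az^i,bz^j]=[a,b]z^{i+j}$ for $a,b\in L$ and $i,j\ge1$. The map $D=z\,\frac{d}{dz}$ is an invertible derivation of $M$. For $x\in M$, let $\delta_x$ be the derivation of $S(M)$ extending $\operatorname{ad}x$, and put
$$
\rho(x)h=(Dx)\,h+\delta_xh\qquad(h\in S(M)).
$$
Then
$$
[\rho(x),\rho(y)]h=\bigl([x,Dy]+[Dx,y]\bigr)h+\delta_{[x,y]}h=\rho([x,y])h,
$$
so $U(M)$ acts on $S(M)$. Moreover,
$$
\rho(x_1)\cdots\rho(x_d)1=(Dx_1)\cdots(Dx_d)+\text{terms of degree less than }d.
$$
Let $0\ne f\in S(M)$ have top homogeneous component $f_d$. The degree $d$ component of $\omega(f)\cdot1$ is the image of $f_d$ under the algebra automorphism of $S(M)$ induced by the invertible linear map $D$. Hence $\omega(f)\ne0$.

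*Step 3: $\omega$ is injective for $L$.* Setting $z=1$ gives a surjective Lie homomorphism $M\to L$, and hence a surjection $\varepsilon:T(M)\to T(L)$ commuting with all $s_i$ and $b_i$. Let $X=\ker\varepsilon$, let $Y$ be the space of symmetric tensors in $X$, and let $m:T(M)\to U(M)$ be the natural map. Averaging shows that $\overline X=\overline Y$, so $m(X)=m(Y)$ by Lemma 1.

Suppose that a symmetric tensor $t\in T(L)$ vanishes in $U(L)$. We must show that $t=0$. The map $\varepsilon$ sends the symmetric tensors onto the symmetric tensors, and the defining ideal of $U(M)$ onto that of $U(L)$. So we can write
$$
t=\varepsilon(t')=\varepsilon(r),\qquad t'\text{ symmetric},\quad m(r)=0.
$$
Then $t'-r\in X$, so $m(t')=m(t'-r)=m(y)$ for some $y\in Y$. Both $t'$ and $y$ are symmetric, so $t'=y$ by Step 2. Therefore $t=\varepsilon(y)=0$. ∎
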